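\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MST}{\mathrm{MST}}

\title{A Short Proof of the $1/\sqrt{k}$ Improvement for\\ Capacitated Vehicle Routing with Fixed Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Capacitated Vehicle Routing Problem (CVRP) asks for a cheapest way to serve customers in a metric space by tours from a depot, each carrying at most $k$ units. For every fixed $k\geq3$, Zhao and Xiao proved an approximation ratio of $\frac52-\Theta(\frac1{\sqrt k})$ for splittable and unit demands, and of $\frac52+\ln2-\Theta(\frac1{\sqrt k})$ for unsplittable demands. We give a short, elementary proof of both results that recovers their precise ratios for every $k$. Both follow from one inequality, whose source is that the $i$-th stop of a tour is at most $i$ edges away from the depot. For unsplittable demands, a greedy rule without parameters takes the place of LP rounding. The only algorithm used as a black box is that of Christofides and Serdyukov.
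\end{abstract}

\section{Introduction}
In the Capacitated Vehicle Routing Problem (CVRP), introduced by Dantzig and Ramser~\cite{DR}, a vehicle of capacity $k$ must deliver goods from a depot to customers in a metric space while traveling as little as possible. The problem is \emph{splittable} if several tours may share the demand of a customer, \emph{unsplittable} if they may not, and \emph{unit-demand} if all demands equal 1. We write $k$-CVRP when $k$ is a fixed integer.

The classic method is \emph{Iterated Tour Partitioning} (ITP)~\cite{HR,AG87,AG90}, which cuts a Hamiltonian cycle into pieces and joins each piece to the depot. With the cycle of Christofides and Serdyukov~\cite{Chr,Ser}, it has ratio $\frac52-\frac{3}{2k}$ in the splittable and unit-demand cases, and at most $\frac72$ in the unsplittable case. Bompadre \emph{et al.}~\cite{BDO} gained a term of order $\frac1{k^2}$, and Blauth \emph{et al.}~\cite{BTV} gained a small absolute constant. For unsplittable demands, Friggstad \emph{et al.}~\cite{FMRS} obtained $\frac52+\ln2+\varepsilon$ by serving some customers with tours sampled from an LP before running ITP.

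Zhao and Xiao~\cite{ZX} showed that the ratios $\frac52$ and $\frac52+\ln2$ can both be lowered by $\Theta(\frac1{\sqrt k})$. These are the main results of their paper (Theorems~5 and~9 of the arXiv version). Their key idea, which we keep, is to build a spanning tree by deleting the heaviest edge of each optimal tour. To exploit it, they describe a tour by $\ceil{\frac{k+1}2}$ parameters, treat odd and even $k$ separately, and solve a linear program in infinitely many variables by a series of exchange arguments. The unsplittable case adds LP rounding and a min--max optimization with several cases.

\medskip
\noindent\textbf{Other Related Work.}
Better ratios appeared in 2026. For unsplittable demands, Ebert and Weismantel~\cite{EW} reached $3.159$ by a greedy method, and Zhao and Xiao~\cite{ZXlp} reached about $3.048$ for fixed $k$ by factor-revealing LPs. A new Hamiltonian cycle due to Zhao and Xiao~\cite{ZXpar} gives ratio $2$ for splittable demands and $2+\ln2+\varepsilon$ for unsplittable demands. Wang~\cite{Wang} used the same cycle to improve the latter to $\frac52$. This cycle offers a second route to the bounds of~\cite{ZX}, and to stronger ones. However, it is computed by weighted graphic matroid parity, a generalization of weighted matching whose solution is far more involved (see~\cite{IK}). The proof below needs only a spanning tree and a matching.

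\subsection{Our Contributions}
We reprove the two main theorems of~\cite{ZX} at full strength, without using any lemma from that paper. The ratios are not new. The contribution is the proof, which has three ingredients.

\begin{enumerate}
\item[1.] We describe an optimal tour by two numbers, its weight and the weight of its heaviest edge. Summing the obvious bounds on the distances of its stops from the depot gives a linear inequality (Section~\ref{sec:lb}). This inequality replaces both optimization arguments of~\cite{ZX}, and it holds for all $k$ and all three versions at once.

\item[2.] We bound the cost of ITP for split and unsplit deliveries by one averaging argument (Section~\ref{sec:itp}). The bounds are known~\cite{AG87,AG90,ZX}, and we include their proof for completeness. The splittable ratio then follows by substitution (Section~\ref{sec:split}).

\item[3.] For unsplittable demands, we follow the plan of~\cite{FMRS} but choose the initial tours greedily (Section~\ref{sec:unsplit}). This is an instance of the standard greedy method for set cover~\cite{Chv} in its relative form~\cite{Zel}, and greedy tour selection for CVRP already appears in~\cite{EW}. The algorithm is deterministic and has no rounding parameter to tune. Its ratio follows by a second substitution into the same inequality.
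\end{enumerate}

Table~\ref{tab} lists some values. The separate algorithms in~\cite{ZX} for $k\in\{3,4,5\}$ are independent of the main theorems, and we do not treat them.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccccccc}
\hline
$k$ & 3&4&5&6&7&8&9&10\\
\hline
Splittable (Theorem~\ref{thm:split}) &1.667&1.750&1.800&1.875&1.929&1.969&2.000&2.025\\
Unsplittable (Theorem~\ref{thm:unsplit}) &1.906&1.955&2.178&2.163&2.343&2.337&2.471&2.448\\
\hline
\end{tabular}
\caption{The ratios proved here, rounded up. They agree with the values in~\cite{ZX}.}
\label{tab}
\end{table}

\section{Definitions, Assumptions, and Notations}
\subsection{Problem Definitions}
The input is a depot $v_0$, a set $V$ of $n$ customers with demands $d_v\in\mathbb Z_{\geq1}$, and a symmetric weight function $w\geq0$ on pairs from $V\cup\{v_0\}$ that satisfies $w(v,v)=0$ and the triangle inequality. The capacity $k\geq3$ is a fixed integer.

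A \emph{tour} is a walk from $v_0$ to $v_0$ together with amounts delivered to the customers on it. Its \emph{load} is the sum of these amounts. A \emph{solution} is a collection of tours of load at most $k$ that delivers $d_v$ to every customer $v$, and we minimize its total weight. In the unsplittable case, each customer must be served by a single tour, so $d_v\leq k$. \emph{Shortcutting} a walk means skipping some of its stops, which never increases its weight.

\subsection{Some Assumptions}
We fix an optimal solution $I^*$ and make two assumptions without loss of generality.

\begin{assumption}\label{ass:int}
Each tour of $I^*$ stops only at customers it serves, once at each, and delivers integer amounts.
\end{assumption}
In the splittable case, choosing the amounts for given walks is a bipartite flow problem with integer data, so it has an integer solution. The rest follows by shortcutting.

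\begin{assumption}\label{ass:pos}
Every customer $v$ has $w(v_0,v)>0$.
\end{assumption}
Any other customer can be served at no cost and removed.

\subsection{Some Important Notations}
We use the following notations:
\begin{itemize}
\item $\OPT$: the weight of $I^*$;
\item $r(v)=w(v_0,v)$, and $\Delta=\sum_{v\in V}d_v\,r(v)$;
\item $\MST$: the minimum weight of a spanning tree on $V\cup\{v_0\}$;
\item $H$: the Hamiltonian cycle on $V\cup\{v_0\}$ found by the Christofides--Serdyukov algorithm.
\end{itemize}
This algorithm runs in polynomial time and guarantees $w(H)\leq\MST+\frac12w(H^*)$, where $H^*$ is a minimum weight Hamiltonian cycle~\cite{Chr,Ser}. Concatenating the tours of $I^*$ and shortcutting shows that $w(H^*)\leq\OPT$. Hence,
\begin{equation}\label{eq:cs}
w(H)\leq\MST+\tfrac12\OPT.
\end{equation}

\section{A Lower Bound on CVRP}\label{sec:lb}
If a tour has a heavy edge, deleting that edge leaves a cheap tree. If it has none, its first and last few stops are close to the depot. The next lemma makes this trade-off precise for all three versions of the problem.

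\begin{lemma}\label{lem:key}
Let $l$ be an integer with $1\leq l\leq\frac k2$, and let $l(l-1)\leq s\leq l(l+1)$. Then
\[
2\Delta\leq\Big(k+1-l-\frac sl\Big)\OPT+2s\,(\OPT-\MST).
\]
\end{lemma}
\begin{proof}
Write a tour of $I^*$ as $(v_0,u_1,\dots,u_k,v_0)$, repeating each customer once for every unit it receives and padding with copies of $v_0$. Let $L$ be the weight of the tour and $M$ the weight of its heaviest edge. By the triangle inequality,
\[
r(u_i)\leq iM,\qquad r(u_{k+1-i})\leq iM,\qquad r(u_i)\leq L/2.
\]
Take an integer $0\leq j\leq\frac k2$. Apply the first two bounds to the first $j$ and the last $j$ stops, and the third bound to the other $k-2j$ stops. This gives
\[
2\sum_{i=1}^kr(u_i)\leq(k-2j)L+2j(j+1)M.
\]
Deleting a heaviest edge from every tour leaves a connected spanning subgraph, so the values $M$ sum to at most $\OPT-\MST$. Summing over the tours therefore gives
\[
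2\Delta\leq(k-2j)\OPT+2j(j+1)(\OPT-\MST).
\]
For $j=l-1$ and $j=l$, this is the claim with $s=l(l-1)$ and $s=l(l+1)$, respectively. The claim is affine in $s$, so it also holds in between.
\end{proof}

We will use the lemma in the following form.

\begin{corollary}\label{cor}
Let $c,t>0$, and let $l$ be an integer with $1\leq l\leq\frac k2$ and $l(l-1)\leq ct\leq l(l+1)$. Then
\[
\frac{2\Delta}t+2c\,w(H)\leq\Big(3c+\frac{k+1-l}t-\frac cl\Big)\OPT.
\]
\end{corollary}
\begin{proof}
Take $s=ct$ in Lemma~\ref{lem:key}, divide by $t$, and add $2c$ times~\eqref{eq:cs}. The terms in $\MST$ cancel.
\end{proof}

\section{The ITP Algorithm}\label{sec:itp}
Given an integer $2\leq q\leq k$, define the \emph{penalty} of a customer by $\pi(v)=\frac2q\,d_v\,r(v)$, and let $\pi(U)=\sum_{v\in U}\pi(v)$. Note that $\pi(V)=\frac{2\Delta}q$.

\begin{lemma}\label{lem:itp}
For any $U\subseteq V$, we can find in polynomial time tours of load at most $q$ that serve $U$ with integer deliveries and have total weight at most
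\[
\pi(U)+\Big(1-\frac1q\Big)w(H).
\]
If $d_v<q$ for all $v\in U$, the same weight bound can be met by tours of load at most $2q-2$ that split no demand.
\end{lemma}
\begin{proof}
List the customers of $U$ in their order along $H$, repeating each $v$ exactly $d_v$ times. This gives a walk $W=(u_0,u_1,\dots,u_D,u_{D+1})$ with $u_0=u_{D+1}=v_0$ and $w(W)\leq w(H)$. For each residue $a$ modulo $q$, replace the step $(u_j,u_{j+1})$ by the detour $(u_j,v_0,u_{j+1})$ whenever $j\equiv a\pmod q$. This cuts $W$ into tours of load at most $q$. Every step is replaced for exactly one residue, so the average weight of the $q$ results is
\[
\Big(1-\frac1q\Big)w(W)+\frac1q\sum_{j=0}^D\big(r(u_j)+r(u_{j+1})\big)=\Big(1-\frac1q\Big)w(W)+\pi(U).
\]
We return the cheapest one. Identical tours serving a single customer are recorded once with their multiplicity, so the running time is polynomial even for large demands.

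Now suppose that $d_v<q$ for all $v\in U$. Serve each customer entirely on the tour that delivers its first unit, and shortcut it on later tours. The weight does not increase. A tour gains load only from its last customer $v$, and it gains at most $d_v-1\leq q-2$.
\end{proof}

\section{The Ratio for Splittable $k$-CVRP}\label{sec:split}
As in~\cite{ZX}, the algorithm is ITP on $H$, that is, Lemma~\ref{lem:itp} with $q=k$ and $U=V$.

\begin{theorem}\label{thm:split}
Let $l=\big\lceil\frac{\sqrt{2k-1}-1}2\big\rceil$. For splittable and unit-demand $k$-CVRP, ITP on $H$ has approximation ratio at most
\[
\rho_k=\frac52-\frac{2l^2+k+l-1}{2kl}<\frac52-\sqrt{\frac2k}.
\]
\end{theorem}
\begin{proof}
The number $l$ is the smallest positive integer with $l(l+1)\geq\frac{k-1}2$. Hence $l(l-1)\leq\frac{k-1}2$, and $l\leq\frac k2$ because $\floor{k/2}$ satisfies the defining inequality. Corollary~\ref{cor} with $t=k$ and $c=\frac{k-1}{2k}$ gives
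\begin{equation}\label{eq:split}
\frac{2\Delta}k+\Big(1-\frac1k\Big)w(H)\leq\bigg(\frac52-\frac1k\Big(l+\frac{k-1}{2l}+\frac12\Big)\bigg)\OPT=\rho_k\OPT.
\end{equation}
By Lemma~\ref{lem:itp}, the left side bounds the weight of the output. Finally, the AM--GM inequality gives $l+\frac{k-1}{2l}+\frac12\geq\sqrt{2k-2}+\frac12$, which exceeds $\sqrt{2k}$ for $k\geq3$.
\end{proof}

\section{The Ratio for Unsplittable $k$-CVRP}\label{sec:unsplit}
Throughout this section, let $q=\floor{k/2}+1$ and $c=\frac{q-1}{2q}$. Thus $2q-2\leq k$ and $2c=1-\frac1q$.

\subsection{A Greedy Algorithm}
Call a nonempty set $S\subseteq V$ \emph{feasible} if its total demand is at most $k$, and let $\tau(S)$ be the minimum weight of a tour through $S$. The \emph{ratio} of $S$ is $\tau(S)/\pi(S)$, which is well defined by Assumption~\ref{ass:pos}. There are at most $n^k$ feasible sets, and all their ratios can be found by enumeration. The algorithm starts with $U=V$ and has two steps.

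\medskip
\noindent\textbf{Step 1.} While some feasible $S\subseteq U$ has ratio at most 1, choose one of minimum ratio, serve it by a tour of weight $\tau(S)$, and remove it from $U$.

\noindent\textbf{Step 2.} Serve the remaining set $U$ by the second part of Lemma~\ref{lem:itp}.
\medskip

After Step 1, every singleton $\{v\}\subseteq U$ has ratio $q/d_v>1$. So Step 2 is applicable, and the output is a solution of unsplittable $k$-CVRP.

\begin{lemma}\label{lem:greedy}
For every real $t\geq q$, the output has weight at most
\[
\OPT\cdot\ln\frac tq+\frac{2\Delta}t+2c\,w(H).
\]
\end{lemma}
\begin{proof}
Give each customer $v$ a \emph{price} $p_v\in[0,1]$, namely the ratio of its set if it is served in Step 1, and 1 otherwise. Let $V_y=\{v\in V:p_v>y\}$. By Lemma~\ref{lem:itp}, the output has weight at most $2c\,w(H)$ plus
\[
\sum_{v\in V}p_v\,\pi(v)=\int_0^1\pi(V_y)\,dy.
\]

Let $0<y<1$. Every feasible $S\subseteq V_y$ has ratio greater than $y$. Otherwise, Step 1 would keep choosing sets of ratio at most $y$ as long as $S\subseteq U$, and some customer of $S$ would get a price of at most $y$. Apply this to the nonempty intersections of $V_y$ with the tours of $I^*$. These sets partition $V_y$, and by shortcutting their values $\tau(S)$ sum to at most $\OPT$. Hence $y\,\pi(V_y)\leq\OPT$, and
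\[
\int_0^1\pi(V_y)\,dy\leq\int_0^{q/t}\pi(V)\,dy+\int_{q/t}^1\frac{\OPT}y\,dy=\frac{2\Delta}t+\OPT\cdot\ln\frac tq.\qedhere
\]
\end{proof}

\subsection{The Approximation Ratio}
It remains to choose $t$, which appears only in the analysis.

\begin{theorem}\label{thm:unsplit}
For unsplittable $k$-CVRP, the above algorithm runs in $n^{O(k)}$ time and has approximation ratio at most
\[
\rho_k+\ln\frac kq<\frac52+\ln2-\sqrt{\frac2k}.
\]
Moreover, let $l$ be the smallest positive integer with $l(l+1)>c(k+1-l)$, and let $t=\max\{k+1-l,\ l(l-1)/c\}$. Then the approximation ratio is at most
\[
\sigma_k=\ln\frac tq+3c+\frac{k+1-l}t-\frac cl.
\]
\end{theorem}
\begin{proof}
For the first bound, use Lemma~\ref{lem:greedy} with $t=k$, and then apply $2c\leq1-\frac1k$ and~\eqref{eq:split}. Inequality~\eqref{eq:split} holds here because Corollary~\ref{cor} covers all versions. The strict inequality follows from $k<2q$.

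For the second bound, the integer $m=\floor{k/2}$ satisfies $m(m+1)>\frac k2>c(k+1-m)$. Hence $l\leq m$, and so $t\geq k+1-m\geq q$. The definitions of $l$ and $t$ give $l(l-1)\leq ct\leq l(l+1)$. Now combine Lemma~\ref{lem:greedy} with Corollary~\ref{cor}.
\end{proof}

The precise ratio in~\cite{ZX} is stated as a formula with two cases, which correspond to the two terms in the definition of $t$. Appendix~\ref{app} translates the notation and confirms that $\sigma_k$ is at most that ratio for every $k\geq3$.

\section{Concluding Remarks}
Both main theorems of~\cite{ZX} come from substituting suitable values into Lemma~\ref{lem:key}. That lemma is tight for all admissible $l$ and $s$. To see this, take the metric of a cycle with $2l$ unit edges through the depot. Place $k-2l+2$ unit-demand customers at the vertex opposite the depot, and one at each remaining vertex other than the depot. Then $\OPT=2l$, $\MST=2l-1$, and $\Delta=l(k+1-l)$, so equality holds. It would be interesting to find an equally elementary proof of the ratio 2 from~\cite{ZXpar}.

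\appendix
\section{The Approximation Ratio of Zhao and Xiao}\label{app}
The splittable ratio in~\cite{ZX} is exactly $\rho_k$. To state the unsplittable ratio, keep $q$, $c$, $l$, and $t$ as in Theorem~\ref{thm:unsplit}. Let $\zeta(b)$ be the positive root $y$ of $y(y+1)=c(b-y)$, and let $z=\floor{\zeta(k+1)}$. The ratio in~\cite[Theorem~9]{ZX} is as follows.
\begin{itemize}
\item If $\floor{\zeta(k)}\neq z$, it is $1+\ln\frac{k-2z+z(z+1)x}q+c(3-x)$, where $x=\frac1c-\frac{k-2z}{z(z+1)}$.
\item Otherwise, it is $\max\{g(\floor{z_0}),g(\ceil{z_0})\}$, where $g(y)=1+\ln\frac{k+1-y}q+c(3-\frac1y)$ and $z_0$ is the zero of $g'$ in $(0,k+1)$. We read $g(0)$ as $-\infty$.
\end{itemize}
For $y\geq0$, we have $y\leq\zeta(b)$ if and only if $y(y+1)\leq c(b-y)$. Hence $l=z+1$. Moreover, the first case occurs exactly when $z>\zeta(k)$, that is, when $l(l-1)/c>k+1-l$.

\medskip
\textbf{Case 1: $\floor{\zeta(k)}\neq z$.} Here $t=\frac{z(z+1)}c=k-2z+z(z+1)x$ and
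\[
\frac{k+1-l}t-\frac cl=\frac{k-z}t-\frac zt=1-cx.
\]
So $\sigma_k$ equals the stated ratio.

\medskip
\textbf{Case 2: $\floor{\zeta(k)}=z$.} Here $t=k+1-l$, so $\sigma_k=g(l)$. Since $g$ is concave and $l$ is an integer, $g(l)\leq\max\{g(\floor{z_0}),g(\ceil{z_0})\}$.

\end{document}
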